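\documentclass[amsmath,amssymb,prx,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\bk}{\bm{k}}
\newcommand{\br}{\bm{r}}
\newcommand{\bq}{\bm{q}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Robust chaos and the stability limit of travelling waves\\
in a binary mixture with non-reciprocal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two conserved species whose non-reciprocal coupling depends on their local concentrations have been seen to reach chaotic steady states in simulations. We prove that the nonlinear non-reciprocal Cahn-Hilliard model, which describes such a mixture, has chaotic attractors for an open set of parameters. In a nearly square container, a small offset of the mean composition activates a resonance that turns the dynamics into that of the Lorenz equations with adjustable coefficients. The same mechanism gives positive topological entropy at strong coupling for all but two ratios of the linear and nonlinear non-reciprocity. We also determine the stability of the travelling waves against perturbations of every wavelength and direction. This yields a closed-form boundary in parameter space, beyond which a mixture of zero mean composition has neither a stable plane wave nor a static pattern.
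\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The effective forces between the constituents of active matter need not come in equal and opposite pairs. Catalytic colloids and enzymes that communicate through chemical fields provide simple examples \cite{Soto2014,Agudo2019}, and the collective consequences of this asymmetry have been explored in flocks, oscillator networks and mixtures \cite{Fruchart2021,Fruchart2026}. A recurring outcome is that a system which would have come to rest at equilibrium is kept in permanent motion.

For conserved densities, the standard description is the non-reciprocal Cahn-Hilliard (NRCH) model \cite{Saha2020,You2020,Frohoff2023}, whose travelling waves and defects have been studied extensively \cite{Brauns2024,Rana2024,Pisegna2024,Greve2024}. Saha and Golestanian \cite{SG} allowed the non-reciprocal coupling to vary with the amplitude of the fields. Their simulations revealed chaotic states, named effervescent, in which droplets continually appear and dissolve. They supported this observation with a stability analysis of plane waves, expanded to second order in the wavevector of the perturbation. Chaos has also been reported in simulations of related mixtures \cite{Brauns2024,Parkavousi2024}. Rigorous studies of the oscillatory onset have so far produced periodic travelling and standing waves \cite{Ozer2026,Sengul2026}. We know of no proof of chaos in the model of Ref.~\cite{SG}, and of no complete stability criterion for its waves.

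More is known in the absence of number conservation. The long- and short-wave instabilities of the complex Ginzburg-Landau equation are classical \cite{Stuart1978,Aranson2002}, and chaos has been proved for perturbed versions of that equation \cite{Turaev2010,OTZ2015}. Malomed and Nepomnyashchy \cite{Malomed1990}, and Clerc, Coullet and Tirapegui \cite{Clerc2000}, showed by asymptotic arguments that it reduces to a Lorenz-type system when dissipation is weak. Complicated dynamics is also known to arise when the square symmetry of a Hopf bifurcation is weakly broken \cite{Swift1988,Moehlis1998}. We borrow both of these ideas.

Here we prove that the nonlinear NRCH model is chaotic, and we replace the long-wave stability criterion by an exact one. The paper is organized as follows. The results are stated in Sec.~\ref{sec:results} and the model is defined in Sec.~\ref{sec:model}. We solve the stability problem for the waves in Sec.~\ref{sec:waves} and derive the state diagram in Sec.~\ref{sec:diagram}. In Sec.~\ref{sec:compos} we show how the mean composition generates the Lorenz equations, and in Sec.~\ref{sec:lorenz} we deduce chaos for the full field equation. Section~\ref{sec:conc} discusses the scope of the results. Three calculations are given in the Appendices.

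\section{Robust chaos}\label{sec:results}

The model, Eq.~\eqref{eq:model} below, has a linear non-reciprocal coupling $\alpha_0$ and a nonlinear one $\alpha_1$. We write $\vartheta=\alpha_0/\alpha_1$, and denote the conserved mean composition by $\phi_0$. Our main result concerns a rectangular container with sides $L_1,L_2$ and no-flux walls.

\medskip\noindent\textbf{Result 1 (chaos).}
\textit{(a) There is a set of ratios $\vartheta$, containing an interval $(0,\vartheta_*)$, a neighbourhood of $4/73$ and an interval close to $1/4$, with the following property. For each such $\vartheta$ and all sufficiently large $|\alpha_1|$, there is a non-empty open set of $(|\phi_0|,L_1,L_2)$ for which the model has a compact, asymptotically stable invariant set on which every trajectory has a positive Lyapunov exponent.}

\textit{(b) For every $\vartheta\neq0,1/4$ and all sufficiently large $|\alpha_1|$, there is a non-empty open set of $(|\phi_0|,L_1,L_2)$ for which the model has a compact invariant set of positive topological entropy.}

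\textit{Both properties survive small changes of $\alpha_0$ and $\alpha_1$.}
\medskip

Stability in (a) refers to all small perturbations that preserve $\phi_0$. The chaos is therefore reached from an open set of initial conditions, is not a transient, and is not interrupted by periodic windows. Part (b) includes the line $\alpha_0=\alpha_1$, near which effervescence was observed.

The other two results concern plane waves of wavenumber $0<q<1$ in an unbounded system of any dimension, with $\phi_0=0$. We call a wave \emph{stable} if no Fourier mode of the linearized equation has a growth rate with positive real part. Let $Q=q^2$ and
\begin{equation}
\Pi_L=\alpha_1^2+\frac{Q\,[1-5\alpha_1^2-3(1-\alpha_1^2)Q]}{1-Q}.
\label{eq:PiL}
\end{equation}
The longitudinal diffusion coefficient of Ref.~\cite{SG} can be written as $D_L=\Pi_L-\alpha_0\alpha_1$.

\medskip\noindent\textbf{Result 2 (travelling waves).}
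\textit{Let $\alpha_1\neq0$. Every wave with $Q\geq1/2$ is unstable. A wave with $Q<1/2$ is stable if and only if $\alpha_0\alpha_1\leq\Pi$, with $\Pi(\alpha_1,Q)\le\Pi_L$ given by Eq.~\eqref{eq:Pi}. For $Q\leq1/4$ we have $\Pi=\Pi_L$. For each $Q\in(1/4,1/2)$ we have $\Pi<\Pi_L$ once $|\alpha_1|$ is large enough. If $\alpha_1=0$, a wave is stable if and only if $Q\leq1/3$.}

\medskip\noindent\textbf{Result 3 (state diagram).}
\textit{A stable plane wave exists if and only if}
\begin{equation}
\begin{aligned}
\alpha_0\alpha_1&<\alpha_1^2 &&\text{for }\alpha_1^2\geq\tfrac15,\\
\alpha_0\alpha_1&\leq5-2\sqrt{6(1-\alpha_1^4)} &&\text{for }\alpha_1^2<\tfrac15.
\end{aligned}
\label{eq:BFN}
\end{equation}
\textit{When this condition fails, $\phi=0$ is the only static state of zero mean in any periodic or no-flux box.}

\section{Nonlinear non-reciprocity}\label{sec:model}

The two concentrations are combined into $\phi=\phi_1+i\phi_2$, and their antisymmetric coupling is $\alpha_0-\alpha_1|\phi|^2$. We choose units in which the mobility and the interfacial stiffness equal one, and abbreviate $a=\alpha_0$, $b=\alpha_1$. The model of Ref.~\cite{SG} then reads
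\begin{equation}
\begin{aligned}
\partial_t\phi&=\nabla^2\mu,\\
\mu&=-(1+ia)\phi+(1+ib)|\phi|^2\phi-\nabla^2\phi .
\end{aligned}
\label{eq:model}
\end{equation}
No-flux walls impose $\partial_n\phi=\partial_n\mu=0$. Complex conjugation reverses the signs of both $a$ and $b$, so we may assume $b\geq0$. A constant phase rotation allows us to take $\phi_0=m$ real and non-negative.

\section{Travelling waves}\label{sec:waves}

Let $R=1-Q$. Equation~\eqref{eq:model} is solved by $\phi=\sqrt R\,e^{i(\bq\cdot\br-\omega_qt)}$, with $\omega_q=-Q(a-bR)$ \cite{SG}. We replace $\sqrt R$ by
\[
\sqrt R+Ue^{i\bk\cdot\br+\lambda t}+\bar Ve^{-i\bk\cdot\br+\bar\lambda t},
\]
and define $s=k^2$, $c=2\bq\cdot\bk$ and $p_\pm=|\bq\pm\bk|^2=Q+s\pm c$. Linearization gives
\begin{align*}
(\lambda+M_+)U&=-(1+ib)Rp_+V,\\
(\lambda+M_-)V&=-(1-ib)Rp_-U,
\end{align*}
where
\[
M_\pm=p_\pm(s+R\pm c)\pm i\,[p_\pm(2bR-a)+Q(a-bR)].
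\]
Hence $(\lambda+M_+)(\lambda+M_-)=G$, with the real, non-negative constant $G=R^2(1+b^2)p_+p_-$.

We set $(M_+-M_-)/2=d+iY$ and $\re(M_++M_-)/2=W$, so that
\begin{align}
W&=(Q+s)(s+R)+c^2>0,\nonumber\\
Y&=bR(Q+2s)-as .
\label{eq:WY}
\end{align}
The larger growth rate is $-W+|\re\sqrt\zeta|$, where $\zeta=(d+iY)^2+G$. The number $(\re\sqrt\zeta)^2$ is the larger root of $X^2-X\re\zeta-(\im\zeta)^2/4$, and the other root is not positive. A mode therefore grows exactly when this quadratic is negative at $X=W^2$, that is, when
\[
(W^2-d^2)(W^2+Y^2)<GW^2 .
\]
Since $W^2-d^2=p_+p_-[(s+R)^2-c^2]$, a mode with $\bk\neq\pm\bq$ grows if and only if
\begin{equation}
\Psi\equiv\big[(s+R)^2-c^2\big]\Big(1+\frac{Y^2}{W^2}\Big)-R^2(1+b^2)<0 .
\label{eq:Psi}
\end{equation}
The modes $\bk=\pm\bq$ do not grow, one of them being the conserved mean. If $\Psi<0$ there, however, it is also negative at neighbouring wavevectors. The wave is thus stable exactly when $\Psi\geq0$ for all $\bk$.

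The direction of $\bk$ enters only through $c^2\in[0,4Qs]$. Suppose that $\Psi\geq0$ at $c^2=4Qs$. Then both factors in Eq.~\eqref{eq:Psi} are positive, and neither decreases when $c^2$ is reduced. It follows that \emph{longitudinal perturbations decide stability in every dimension}. From now on we put $c^2=4Qs$, and write
\begin{equation}
\begin{aligned}
N&=(s+R)^2-4Qs=s^2+2(1-3Q)s+R^2,\\
W&=s^2+(1+4Q)s+QR .
\end{aligned}
\label{eq:NW}
\end{equation}
Stability is equivalent to
\begin{equation}
F(s)\equiv N(W^2+Y^2)-R^2(1+b^2)W^2\geq0
\label{eq:F}
\end{equation}
for all $s>0$. At small $s$ we find $F=2QR^3D_Ls+O(s^2)$, which recovers the long-wave criterion.

If $Q\geq1/2$, then $N=4Q(1-2Q)\leq0$ at $s=3Q-1$, so the wave is unstable for all couplings. This instability can be invisible at long wavelengths. For instance, $Q=1/2$, $a=-4$ and $b=1$ give $D_L=1$. If $b=0$, then
\[
F=s(s+2-6Q)W^2+Na^2s^2,
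\]
which is non-negative for all $s>0$ exactly when $Q\leq1/3$.

Now let $Q<1/2$ and $b>0$, so that $N>0$ for all $s\ge0$. Growth requires $N<R^2(1+b^2)$, which holds for
\[
0<s<s_m\equiv3Q-1+\sqrt{(1-3Q)^2+R^2b^2}.
\]
For such $s$, the mode grows exactly when $|Y|<H$, where
\[
H(s)=W\sqrt{R^2(1+b^2)/N-1}.
\]
This describes an open interval of values of $a$, with endpoints $[bR(Q+2s)\pm H]/s$. The intervals are non-empty and vary continuously with $s$, and the upper endpoint tends to $+\infty$ as $s\to0$. Their union is therefore an open half-line. The wave is stable if and only if $ab\leq\Pi$, where
\begin{equation}
\Pi=\inf_{0<s<s_m}\frac{b^2R(Q+2s)-|b|H(s)}{s}.
\label{eq:Pi}
\end{equation}
The expression under the infimum tends to $\Pi_L$ as $s\to0$, so $\Pi\leq\Pi_L$. In Appendix~\ref{app:long} we show that equality holds for $Q\leq1/4$, and that it fails for $Q>1/4$ at large $b$. This establishes Result~2.

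\section{State diagram}\label{sec:diagram}

A stable wave must satisfy $ab\leq\Pi_L$, and this condition is sufficient for $Q\leq1/4$. We therefore maximize $\Pi_L$ over $Q$ and check where the maximum lies.

For $b^2\geq1/5$, the square bracket in Eq.~\eqref{eq:PiL} is affine in $Q$, non-positive at $Q=0$, and negative at $Q=1$. Thus $\Pi_L<b^2$ for every wave, while $\Pi_L\to b^2$ as $Q\to0$. This gives the first line of Eq.~\eqref{eq:BFN}. For $b^2<1/5$ we rewrite Eq.~\eqref{eq:PiL} as
\[
\Pi_L=5-3(1-b^2)R-\frac{2(1+b^2)}{R}.
\]
Its maximum, $5-2\sqrt{6(1-b^4)}$, is attained at
\[
R^2=\frac{2(1+b^2)}{3(1-b^2)}\in\left[\tfrac23,1\right).
\]
The corresponding $Q$ is below $1/4$, which gives the second line. At $b=0$ that inequality always holds, in agreement with Result~2. Equation~\eqref{eq:BFN} is the counterpart, for a conserved field, of the Benjamin-Feir-Newell criterion \cite{Aranson2002}.

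In a static state $\mu$ is constant, so $\langle\bar\phi\mu\rangle=0$ when $\phi_0=0$. The imaginary and real parts of this identity are
\[
a\langle|\phi|^2\rangle=b\langle|\phi|^4\rangle,\qquad
\langle|\nabla\phi|^2\rangle=\langle|\phi|^2\rangle-\langle|\phi|^4\rangle .
\]
For $\phi\not\equiv0$ and $b\neq0$ they imply $ab<b^2$. Failure of Eq.~\eqref{eq:BFN} implies $b\ne0$ and $ab\geq b^2$, which completes the proof of Result~3.

The parameters $(\alpha_0,\alpha_1)=(4,5)$ and $(2.3,4.6)$, at which effervescent states were reported \cite{SG}, satisfy Eq.~\eqref{eq:BFN}. At these points the unbounded system still has stable plane waves. Their loss of stability cannot, on its own, account for the chaos, and we turn to a nonlinear analysis.

\section{Effect of composition}\label{sec:compos}

We now show that Eq.~\eqref{eq:model} contains the extended Lorenz system
\begin{equation}
\begin{aligned}
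\xi''+\ell\xi'&=(\gamma-P)\xi-\xi^3,\\
P'&=-6P+\eta\xi^2 .
\end{aligned}
\label{eq:EL}
\end{equation}

\medskip\noindent\textbf{Reduction.}
\textit{Fix $(\ell,\eta,\gamma)$ such that}
\begin{equation}
\rho\equiv3+\eta-\frac\ell2>0,\qquad
\frac1\vartheta\equiv4+\eta-\ell\neq0,
\label{eq:dict}
\end{equation}
\textit{and a compact set $\mathcal K\subset\mathbb R^3$. Let $a=\vartheta b$ and $m=\sqrt{\rho/8}/b$, and choose the sides according to Eqs.~\eqref{eq:sides} and \eqref{eq:tune}. For large $b$ and then small $\varepsilon$, Eq.~\eqref{eq:model} has a locally attracting four-dimensional invariant manifold, part of which has coordinates $(\xi,\xi',P)\in\mathcal K$ and an angle $\theta$. With a multiple of $\theta$ as time, the motion obeys Eq.~\eqref{eq:EL} up to a time-periodic remainder. The remainder and its first derivatives in $(\xi,\xi',P)$ are uniformly $O(1/b)+O_b(\varepsilon^2)$.}
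\medskip

Here $O_b$ allows the constant to depend on $b$. The proof has two steps, in which we first approach the onset of instability and then increase the coupling.

\subsection{Two resonant modes}

Perturbations of the uniform state $\phi=m$ with wavenumber $k$ have the eigenvalues $k^2(Q_c-k^2\pm i\Omega)$, where
\begin{align*}
Q_c&=1-2m^2,\\
\Omega&=\sign(a)\sqrt{(a-2bm^2)^2-(1+b^2)m^4}.
\end{align*}
For large $b$, the frequency $\Omega=a+O(1/b)$ is real and nonzero. We put $X_j=\pi x_j/L_j$ and take
\begin{equation}
(\pi/L_j)^2=Q_c-\varepsilon^2g_j/Q_c,\qquad j=1,2.
\label{eq:sides}
\end{equation}
At $\varepsilon=0$ the modes $\cos X_1$ and $\cos X_2$ are marginal, with frequency $\omega=Q_c\Omega$, and all other zero-mean modes are damped. On the centre manifold,
\[
\phi-m\simeq2\varepsilon(\zeta_1\cos X_1+\zeta_2\cos X_2).
\]
We show in Appendix~\ref{app:amp} that
\begin{multline}
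\dot\zeta_1=i\omega\zeta_1+\varepsilon^2\big[g_1(1-i\tilde a)\zeta_1\\
-(A|\zeta_1|^2+B|\zeta_2|^2)\zeta_1-C\zeta_2^2\bar\zeta_1\big]+O_b(\varepsilon^4).
\label{eq:amp}
\end{multline}
The equation for $\zeta_2$ follows by exchanging the indices. Here $\tilde a=\Omega/Q_c$ and, up to errors $O(1/b)$,
\begin{equation}
\begin{gathered}
A=3(1+ib),\qquad C=2(1+ib),\\
B=4(1+ib)+\rho .
\end{gathered}
\label{eq:ABC}
\end{equation}

The term $\rho=8b^2m^2$ is essential. A nonzero composition creates quadratic couplings, which drive the mode $\cos X_1\cos X_2$ at frequency $2\omega$. Because frequencies are proportional to $k^2$, this is exactly the natural frequency of that mode. Such resonances are familiar in long-wave oscillatory convection \cite{Nepomnyashchy2016}. Here the resonance allows a composition as small as $1/b$ to change the mutual damping of the two modes by an amount of order one. It supplies the third parameter needed to reach prescribed values of $(\ell,\eta,\gamma)$.

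We write $\zeta_1=\sqrt I\,e^{i\theta}$ and $w=\zeta_2/\zeta_1$. Since $\dot\theta=\omega+O_b(\varepsilon^2)$, we may use $\tau=\varepsilon^2\theta/\omega$ as time. With $\delta=g_1-g_2$ and $D=B-A$, Eq.~\eqref{eq:amp} becomes
\begin{equation}
\begin{aligned}
I'&=2I\big[g_1-I\re(A+B|w|^2+Cw^2)\big],\\
w'&=-\delta(1-i\tilde a)w\\
&\quad-I\big[D(1-|w|^2)w+C(\bar w-w^3)\big].
\end{aligned}
\label{eq:Iw}
\end{equation}
The omitted terms are $O_b(\varepsilon^2)$ together with their derivatives in $(I,w)$, and have period $2\pi\varepsilon^2/|\omega|$ in $\tau$.

\subsection{Strong coupling}

Let $b_1=\im(C-D)=b+O(1/b)$. Using the exact coefficients, we fix the two sides by
\begin{equation}
g_1=\re A,\qquad \delta\,\tilde a=-b_1+h/b,
\label{eq:tune}
\end{equation}
where the constant $h$ is specified below. Then $\delta=\delta_0+O(b^{-2})$, with $\delta_0=-1/\vartheta$. We rescale according to
\begin{equation}
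I=1+\frac{Z}{b^2},\qquad w=u+iv=-\frac{y}{4b^2}+\frac{ix}{b}.
\label{eq:scale}
\end{equation}
For bounded $(x,y,Z)$, Eqs.~\eqref{eq:ABC}, \eqref{eq:Iw} and \eqref{eq:tune} give
\begin{align*}
v'&=-(\delta_0+\rho-1)v-4bu+O(b^{-2}),\\
u'&=-(\delta_0+\rho+3)u-\Big[\frac hb+b(I-1)\Big]v\\
&\quad+bv^3+O(b^{-3}),\\
I'&=-6(I-1)-2(2+\rho)v^2+8buv+O(b^{-3}).
\end{align*}
With $n=\delta_0+\rho$, these equations read
\begin{align*}
x'&=y-(n-1)x,\\
y'&=-(n+3)y+4(h+Z-x^2)x,\\
Z'&=-6Z-2(2+\rho)x^2-2xy.
\end{align*}
The errors are polynomials in $(x,y,Z)$ with coefficients $O(1/b)$, so they are small together with their derivatives. Finally, the variables $\xi=\sqrt8\,x$ and $P=-4(Z+x^2)$ satisfy Eq.~\eqref{eq:EL} with
\begin{equation}
\begin{gathered}
\ell=2(\delta_0+\rho+1),\qquad \eta=\delta_0+2\rho-2,\\
\gamma=4h-(n+3)(n-1).
\end{gathered}
\label{eq:params}
\end{equation}
The first two relations are equivalent to Eq.~\eqref{eq:dict}, and the third determines $h$. This proves the reduction.

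The estimates are locally uniform in $(\vartheta,\rho,h)$. These three numbers, together with $b$ and $\varepsilon$, are local coordinates on the space of $(\alpha_0,\alpha_1,m,L_1,L_2)$. Any property of Eq.~\eqref{eq:EL} that survives small time-periodic perturbations thus holds on an open set of parameters of the mixture.

The variable $\xi$ has a simple meaning. The second mode oscillates a quarter of a period ahead of or behind the first, according to the sign of $\xi$. A change of sign reverses the sense in which the concentration pattern rotates about the centre of the container.

\section{Attractors and horseshoes}\label{sec:lorenz}

\subsection{Chaotic attractors}

A three-dimensional flow is called pseudohyperbolic in a bounded trapping region if it has a continuous invariant splitting there into a line field and a plane field with two properties. The lines are contracted exponentially, and faster than any direction in the planes. Areas in the planes are expanded exponentially \cite{TS2008,CTZ2018}. Lorenz attractors in the sense of Ref.~\cite{ABS1977} have this structure. We use three published existence theorems for them.

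(i) Tucker \cite{Tucker2002} proved that the Lorenz equations
\[
\dot{\mathsf x}=\sigma(\mathsf y-\mathsf x),\quad
\dot{\mathsf y}=r\mathsf x-\mathsf y-\mathsf{xz},\quad
\dot{\mathsf z}=\mathsf{xy}-\beta\mathsf z
\]
have such an attractor at $(\sigma,\beta,r)=(10,8/3,28)$. Let $\Lambda=6/\beta$. The standard substitution $\xi=\Lambda\mathsf x/\sqrt2$, $P=\Lambda^2(\sigma\mathsf z-\mathsf x^2/2)$, $\tau=t/\Lambda$ gives Eq.~\eqref{eq:EL} with
\[
\ell=\Lambda(\sigma+1),\quad \eta=\Lambda(2\sigma-\beta),\quad
\gamma=\Lambda^2\sigma(r-1).
\]
The classical values yield $\ell=99/4$ and $\eta=39$. By Eq.~\eqref{eq:dict}, the mixture reproduces the classical Lorenz equations when
\begin{equation}
\frac{\alpha_0}{\alpha_1}=\frac4{73},\qquad
|\phi_0|=\frac{\sqrt{237}}{8|\alpha_1|}.
\end{equation}

(ii) Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ2018} proved that the Shimizu-Morioka system
\[
\ddot x+\ell_s\dot x=(1-z)x,\qquad \dot z=-\alpha_sz+x^2
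\]
has such an attractor for an open set of positive $(\alpha_s,\ell_s)$. Choose one such pair, and set $\gamma=36/\alpha_s^2$ and $\ell=\ell_s\sqrt\gamma$. After the substitution $\xi=\gamma^{3/4}x/\sqrt\eta$, $P=\gamma z$, $t=\sqrt\gamma\,\tau$, Eq.~\eqref{eq:EL} differs from this system by a cubic term of order $1/\eta$. It therefore has such an attractor for all large $\eta$. Then $\rho>0$, and $\vartheta$ sweeps out an interval $(0,\vartheta_*)$.

(iii) Ovsyannikov and Turaev \cite{OT2017} proved that
\[
\ddot x+\ell_e\dot x=(1-z)x-x^3,\qquad \dot z=-\alpha_ez+\beta_ex^2
\]
has such an attractor for an open set of $(\alpha_e,\ell_e,\beta_e)$ that accumulates at $(1,0,0)$. This corresponds to $(\ell,\eta,\gamma)$ near $(0,0,36)$, so that $\rho\simeq3$ and $\vartheta\simeq1/4$. Unlike the first two theorems, this one is proved without computer assistance.

We transfer these attractors to the mixture by the argument of Turaev and Shilnikov \cite{TS2008}. Let $\Phi_T$ be the time-$T$ map of Eq.~\eqref{eq:EL}. In each of the three cases there are a time $T$, a compact neighbourhood $\mathcal U$ of the maximal attractor, and a continuous field of cones around the expanding planes, such that
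\begin{enumerate}
\item $\Phi_T$ maps $\mathcal U$ into its interior;
\item $D\Phi_T$ maps the closed cones into the open cones;
\item $D\Phi_T$ multiplies areas by more than $2$ in every plane that lies in a cone.
\end{enumerate}
All three conditions are open in the $C^1$ topology.

Choose $\mathcal K$ so that its interior contains the trajectories starting in $\mathcal U$. Let $\mathcal G$ be the map obtained by following the exact dynamics on the centre manifold through the whole number of turns of $\theta$ whose duration in $\tau$ is closest to $T$. By the reduction and Gronwall's inequality, $\mathcal G$ is as close as we wish to $\Phi_T$ in $C^1(\mathcal U)$ if $b$ is large and then $\varepsilon$ is small. It therefore satisfies the same three conditions.

It follows that $\bigcap_j\mathcal G^j(\mathcal U)$ is compact, invariant and asymptotically stable. Moreover, $D\mathcal G^j$ multiplies some area by at least $2^j$ at every point of $\mathcal U$, so that
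\[
\|D\mathcal G^j\|\geq2^{j/2}.
\]
The angular velocity $\dot\theta$ is bounded away from zero and infinity. Every trajectory of the flow through this set thus has a positive Lyapunov exponent. The union of these trajectories is asymptotically stable within the centre manifold, and hence for the full equation (Appendix~\ref{app:amp}). This proves Result~1(a).

\subsection{Positive entropy}

Now fix any $\vartheta\neq0,1/4$. In Appendix~\ref{app:mel} we show that, for large $\gamma$ and a value of $\rho$ near $3$, Eq.~\eqref{eq:EL} has a symmetric pair of homoclinic loops to the origin. The loops return along the leading stable direction and split at a nonzero rate as $\rho$ varies. Their separatrix value $\mathcal S$ is nonzero. The saddle index $\nu$, which is the ratio of the leading contraction rate to the expansion rate, is less than one.

Under these conditions, the return map to a section $P=\text{const}$ near the origin has the following form in suitable coordinates (see Sec.~13.8 of Ref.~\cite{SSTC} and Sec.~2 of Ref.~\cite{OT2017}):
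\begin{align*}
\mathsf u&\mapsto\sign(\mathsf u)\big[\Delta+\mathcal S|\mathsf u|^\nu+o(|\mathsf u|^\nu)\big],\\
\mathsf v&\mapsto\mathsf v_\pm+O(|\mathsf u|^\nu).
\end{align*}
Here $\Delta$ measures the splitting, and $\mathsf v_\pm$ lie in the interior of the range of $\mathsf v$.

We now construct the usual horseshoe \cite{ABS1977}. Choose $\rho$ so that $\Delta$ is small and $\Delta\mathcal S<0$. Put $\mathsf u_*=|\Delta/\mathcal S|^{1/\nu}$, and consider the two disjoint rectangles
\[
\mathcal R_\pm=\{\mathsf u_*/2\leq\pm\mathsf u\leq2\mathsf u_*\}.
\]
On the inner and outer edges of either rectangle, the square bracket equals $\Delta(1-2^{-\nu})+o(\Delta)$ and $\Delta(1-2^{\nu})+o(\Delta)$, respectively. These values have opposite signs, and they are much larger than $\mathsf u_*$ in magnitude because $\nu<1$. Each rectangle is thus stretched across both, with room to spare, in a bounded time.

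After a small time-periodic perturbation, the return map also depends on the starting time. It remains continuous in both arguments and uniformly close to the unperturbed map. Consider a path that joins the two edges of a rectangle, with starting times assigned continuously along it. By the intermediate value theorem, it contains one subpath whose image crosses $\mathcal R_+$ and another whose image crosses $\mathcal R_-$.

By induction and compactness, every infinite sequence of signs is the itinerary of a trajectory that stays in a fixed compact set. The rectangles are disjoint and the return times are bounded. The number of distinguishable trajectories therefore grows exponentially with time, and the topological entropy is positive. The reduction now gives Result~1(b).

Reflection in the walls extends each of these solutions to a periodic box with sides $2n_1L_1$ and $2n_2L_2$, for any positive integers $n_1,n_2$. Positive entropy consequently occurs in arbitrarily large periodic systems as well.

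\section{Concluding Remarks}\label{sec:conc}

We have proved that the nonlinear NRCH model has chaotic attractors which persist under changes of all its parameters. The mechanism involves two nearly degenerate oscillatory modes and a resonant third mode, which is activated by the mean composition. We have also solved the linear stability problem for the plane waves. The long-wave criterion is exact up to $q=1/2$, and can fail at any larger wavenumber.

Our proof of chaos requires strong coupling, a small amplitude and a container about half a wavelength wide. It provides no numerical threshold for $\alpha_1$. On the line $\alpha_0=\alpha_1$ it gives a chaotic invariant set, which we have not shown to be attracting. Nor do we claim that the reflected solutions are attracting in larger boxes. Results~2 and~3, by contrast, hold at all couplings, with stability understood in the linear sense.

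The extensive chaos of effervescent states, and the size distribution of their droplets, remain known only from simulations. It would be interesting to learn whether the chaotic reversals found here can be followed to larger containers, and whether they connect to those states.

\appendix

\section{Validity of the long-wave criterion}\label{app:long}

Let $b>0$, and abbreviate $e=1-3Q$, $p=1+4Q$ and $f=1+2Q-Q^2$. On the long-wave threshold $ab=\Pi_L$, Eq.~\eqref{eq:WY} gives
\[
Y=bY_1-\frac{Qe}{bR}\,s,\qquad Y_1=QR+\frac fR\,s .
\]
Equation~\eqref{eq:F} then becomes
\begin{equation}
F=b^2F_1+\frac sR F_2+\frac{Q^2e^2}{b^2R^2}Ns^2,
\label{eq:split}
\end{equation}
where
\begin{align*}
F_1&=NY_1^2-R^2W^2,\\
F_2&=R(s+2e)W^2-2QeNY_1 .
\end{align*}
Expanding the first polynomial, we obtain
\begin{multline*}
F_1=\frac{4Qs^2}{R^2}\big[QR^2(1-4Q)\\
+(1-17Q^2+16Q^3-4Q^4)s+(2-Q)s^2\big].
\end{multline*}
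The coefficient of $s$ in the bracket decreases on $[0,1/4]$ and equals $11/64$ at the right endpoint. Thus $F_1\geq0$ for $Q\leq1/4$.

The polynomial $F_2$ has no constant term, and its other coefficients are
\begin{align*}
s^1:&\quad QR(QR^2+2ef),\\
s^2:&\quad 2pQR^2+2e\big[R(p^2+2QR)-2Qef/R-Q^2R\big],\\
s^3:&\quad R(p^2+2QR+4ep)-2Qef/R,\\
s^4:&\quad 2R(p+e),\\
s^5:&\quad R .
\end{align*}
For $Q\leq1/4$ we have $0<Qe\leq1/12$ and $f/R<2$, so that $2Qef/R<1/3$. In addition, $Rp^2\geq3/4$ and $Q^2R<1/16$. All five coefficients are therefore positive. Hence $F\geq0$ at $ab=\Pi_L$, which shows that $\Pi\geq\Pi_L$, and so $\Pi=\Pi_L$.

For any $Q$, the expansion of Eq.~\eqref{eq:split} starts with
\[
\big[4b^2Q^2(1-4Q)+Q(QR^2+2ef)+Q^2e^2/b^2\big]s^2 .
\]
If $Q>1/4$, this is negative for large $b$. The wave is then unstable at $ab=\Pi_L$, and so $\Pi<\Pi_L$.

\section{Amplitude equations}\label{app:amp}

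With $\phi=m+\psi$, the chemical potential is, up to a constant,
\begin{multline*}
\mu=-j_1\psi-j_2\bar\psi-\nabla^2\psi\\
+(1+ib)\big[m(\psi^2+2|\psi|^2)+|\psi|^2\psi\big],
\end{multline*}
where $j_1=1+ia-2(1+ib)m^2$ and $j_2=-(1+ib)m^2$. We substitute $\psi=\chi+\varsigma\bar\chi$, with
\[
\varsigma=\frac{j_2}{Q_c-i\Omega-j_1}=O(b^{-2}).
\]
This diagonalizes the linear part, and gives
\begin{equation}
\partial_t\chi=-\nabla^2\big[(Q_c+i\Omega)\chi+\nabla^2\chi-\mathcal N_2-\mathcal N_3\big].
\label{eq:chi}
\end{equation}
Up to errors $O(1/b)$ in their coefficients, the quadratic and cubic terms are
\[
\mathcal N_2=c_2(\chi^2+2|\chi|^2),\qquad
\mathcal N_3=(1+ib)|\chi|^2\chi,
\]
with $c_2=i\sqrt{\rho/8}$.

We pose Eq.~\eqref{eq:chi} on zero-mean functions that are even and $2\pi$-periodic in $X_1$ and $X_2$, which implements the boundary conditions. At $\varepsilon=0$ its linear part is a normal, sectorial operator on $L^2$, with domain $H^4$ and compact resolvent. The remaining terms define a smooth map from $H^4$ to $L^2$, which depends smoothly on the sides. The mode $\cos n_1X_1\cos n_2X_2$ has the eigenvalue
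\[
-J(J-1)Q_c^2+iJ\omega,\qquad J=n_1^2+n_2^2 .
\]
The two modes with $J=1$ are neutral, and the others decay at a rate of at least $2Q_c^2$.

For fixed $b$, the centre manifold theorem (Chap.~2 of Ref.~\cite{HI2011} and Chap.~6 of Ref.~\cite{Henry1981}) now gives a locally invariant manifold of real dimension four. It has any prescribed finite smoothness, jointly in the parameters, and respects the symmetries of the box. It attracts nearby solutions exponentially, and a compact invariant set that is asymptotically stable within it is also asymptotically stable in the full space.

Write the neutral part of $\chi$ as $2(z_1\cos X_1+z_2\cos X_2)$. The reflections $X_j\to\pi-X_j$ reverse the signs of the $z_j$ separately, so the reduced equations have no terms of even degree. By Eq.~\eqref{eq:sides}, their linear coefficients are
\[
i\omega+\varepsilon^2g_j(1-i\tilde a)+O_b(\varepsilon^4).
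\]
Since $\omega\neq0$, a near-identity transformation removes all cubic monomials whose frequency differs from $\omega$. This leaves $|z_1|^2z_1$, $|z_2|^2z_1$ and $z_2^2\bar z_1$ in the equation for $z_1$. At $\varepsilon=0$ the symmetry of the square gives the same coefficients in the equation for $z_2$.

The projection of $\mathcal N_3$ onto $\cos X_1$ contributes
\[
-(1+ib)\big(3|z_1|^2z_1+4|z_2|^2z_1+2z_2^2\bar z_1\big)
\]
to $\dot z_1$, up to $O(1/b)$. The quadratic term $\mathcal N_2$ drives modes with $J=2$ or $4$ at frequencies $j\omega$, where $j=0,\pm2$. Its mean is annihilated by the Laplacian. The response is the forcing, which is $O(1)$, divided by
\[
J(J-1)Q_c^2+i(j-J)\omega .
\]
It is therefore $O(1/b)$ unless $J=j=2$, and so is its feedback on $z_1$.

In the resonant case, the amplitude $z_{11}$ of $\cos X_1\cos X_2$ obeys, to leading order,
\[
\dot z_{11}=(-2Q_c^2+2i\omega)z_{11}-16Q_cc_2z_1z_2,
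\]
so that $z_{11}=-8c_2z_1z_2/Q_c$. It feeds back at frequency $\omega$ through the term $2c_2|\chi|^2$ only, and adds
\[
-Q_cc_2z_{11}\bar z_2=8c_2^2|z_2|^2z_1=-\rho|z_2|^2z_1
\]
to $\dot z_1$. This gives Eq.~\eqref{eq:ABC}.

The neglected terms are $O_b(\varepsilon^4|z|+\varepsilon^2|z|^3+|z|^5)$. Setting $z_j=\varepsilon\zeta_j$ yields Eq.~\eqref{eq:amp}, with a remainder that is $O_b(\varepsilon^4)$ in $C^2$ on bounded sets.

\section{Homoclinic loops}\label{app:mel}

Let $\kappa=\gamma^{-1/2}$. We measure $\xi$ in units of $1/\kappa$, $P$ in units of $1/\kappa^2$, and time in units of $\kappa$. Equation~\eqref{eq:EL} becomes
\[
\ddot\xi=(1-P)\xi-\xi^3-\kappa\ell\dot\xi,\qquad
\dot P=\kappa(-6P+\eta\xi^2).
\]
The $P$ axis is invariant, and is normally hyperbolic for $|P|<1/2$ and small $\kappa$. At $\kappa=0$ each point of this segment has the loops
\[
\xi=\pm\sqrt{2(1-P)}\,\operatorname{sech}\big(\sqrt{1-P}\,t\big),
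\]
which lie on the zero level of
\[
E=\tfrac12\dot\xi^2-\tfrac12(1-P)\xi^2+\tfrac14\xi^4 .
\]

We apply the Melnikov method for slowly varying oscillators \cite{Fenichel1979,Wiggins1988}. The unstable and stable manifolds of the axis are separated, in terms of $E$, by $\kappa\mathcal M+O(\kappa^2)$. This expansion can be differentiated with respect to $P$ and $\rho$, and $\kappa\mathcal M$ is the integral of $\dot E$ along the unperturbed loop:
\begin{align*}
\mathcal M&=\int\Big[-\ell\dot\xi^2+\frac\eta2\xi^4-3P\xi^2\Big]dt\\
&=\frac83(\rho-3)(1-P)^{3/2}-12P(1-P)^{1/2}.
\end{align*}
Here we used $2\eta-\ell=2(\rho-3)$, from Eq.~\eqref{eq:params}. At $(P,\rho)=(0,3)$ we have
\[
\mathcal M=0,\qquad \partial_\rho\mathcal M=\tfrac83,\qquad
\partial_P\mathcal M=-12 .
\]

All points of the axis flow to the origin, so the stable manifold of the segment belongs to that of the origin. The unstable fibre over $P=0$ is the unstable manifold of the origin. The implicit function theorem therefore gives a homoclinic loop at $\rho=3+O(\kappa)$, which splits at a nonzero rate as $\rho$ varies. The symmetry $\xi\to-\xi$ gives the second loop.

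The eigenvalues at the origin are $\pm1+O(\kappa)$ and $-6\kappa$. The $P$ axis is thus the leading stable direction, and $\nu=6\kappa+O(\kappa^2)<1$. Along either loop,
\[
e^{6\kappa t}P(t)=\kappa\eta\int_{-\infty}^te^{6\kappa t'}\xi^2(t')\,dt' .
\]
Since $\vartheta\neq1/4$, the coefficient $\eta=4-1/\vartheta+O(\kappa)$ is nonzero. The right-hand side then stays away from zero as $t\to+\infty$. Both loops consequently return along the $P$ axis, from the same side.

Finally, the unstable manifold of the axis contains the loops, and at the origin it is tangent to the unstable and leading stable directions. Because $\partial_P\mathcal M\neq0$, it crosses the stable manifold transversally along the loops. This transversality is equivalent to $\mathcal S\neq0$ \cite{SSTC}.

\begin{thebibliography}{99}
\bibitem{Soto2014} R. Soto and R. Golestanian, Phys. Rev. Lett. \textbf{112}, 068301 (2014).
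\bibitem{Agudo2019} J. Agudo-Canalejo and R. Golestanian, Phys. Rev. Lett. \textbf{123}, 018101 (2019).
\bibitem{Fruchart2021} M. Fruchart, R. Hanai, P. B. Littlewood, and V. Vitelli, Nature \textbf{592}, 363 (2021).
\bibitem{Fruchart2026} M. Fruchart and V. Vitelli, Nonreciprocal many-body physics, arXiv:2602.11111.
\bibitem{Saha2020} S. Saha, J. Agudo-Canalejo, and R. Golestanian, Phys. Rev. X \textbf{10}, 041009 (2020).
\bibitem{You2020} Z. You, A. Baskaran, and M. C. Marchetti, Proc. Natl. Acad. Sci. USA \textbf{117}, 19767 (2020).
\bibitem{Frohoff2023} T. Frohoff-H\"ulsmann and U. Thiele, Phys. Rev. Lett. \textbf{131}, 107201 (2023).
\bibitem{Brauns2024} F. Brauns and M. C. Marchetti, Phys. Rev. X \textbf{14}, 021014 (2024).
\bibitem{Rana2024} N. Rana and R. Golestanian, Phys. Rev. Lett. \textbf{133}, 078301 (2024).
\bibitem{Pisegna2024} G. Pisegna, S. Saha, and R. Golestanian, Emergent polar order in nonpolar mixtures with nonreciprocal interactions, Proc. Natl. Acad. Sci. USA \textbf{121} (2024).
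\bibitem{Greve2024} D. Greve and U. Thiele, An amplitude equation for the conserved-Hopf bifurcation, arXiv:2407.03670.
\bibitem{SG} S. Saha and R. Golestanian, Effervescent waves in a binary mixture with non-reciprocal couplings, arXiv:2208.14985; published as Effervescence in a binary mixture with nonlinear non-reciprocal interactions, Nat. Commun. (2025), doi:10.1038/s41467-025-61728-8. Our comparisons refer to the 2022 preprint.
\bibitem{Parkavousi2024} L. Parkavousi, N. Rana, R. Golestanian, and S. Saha, Enhanced stability and chaotic condensates in multi-species non-reciprocal mixtures, arXiv:2408.06242.
\bibitem{Ozer2026} S. S. \"Ozer, T. \c{S}eng\"ul, and B. Tiryakioglu, Wave selection at an $O(2)$-Hopf bifurcation in conservative two-component PDE systems, arXiv:2608.24376.
\bibitem{Sengul2026} T. \c{S}eng\"ul, Mean densities and wave selection at the conserved-Hopf onset of the nonreciprocal Cahn-Hilliard model, arXiv:2612.35708.
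\bibitem{Stuart1978} J. T. Stuart and R. C. DiPrima, Proc. R. Soc. Lond. A \textbf{362}, 27 (1978).
\bibitem{Aranson2002} I. S. Aranson and L. Kramer, Rev. Mod. Phys. \textbf{74}, 99 (2002).
\bibitem{Turaev2010} D. Turaev and S. Zelik, Analytical proof of space-time chaos in Ginzburg-Landau equations, arXiv:1002.3406.
\bibitem{OTZ2015} I. Ovsyannikov, D. Turaev, and S. Zelik, Model. Anal. Inform. Sist. \textbf{22}, 327 (2015).
\bibitem{Malomed1990} B. A. Malomed and A. A. Nepomnyashchy, Phys. Rev. A \textbf{42}, 6238 (1990).
\bibitem{Clerc2000} M. Clerc, P. Coullet, and E. Tirapegui, Reduced description of the confined quasi-reversible Ginzburg-Landau equation, Prog. Theor. Phys. Suppl. \textbf{139}, 337 (2000).
\bibitem{Swift1988} J. W. Swift, Nonlinearity \textbf{1}, 333 (1988).
\bibitem{Moehlis1998} J. Moehlis and E. Knobloch, Phys. Rev. Lett. \textbf{80}, 5329 (1998).
\bibitem{Nepomnyashchy2016} A. Nepomnyashchy and S. Shklyaev, J. Phys. A \textbf{49}, 053001 (2016).
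\bibitem{TS2008} D. V. Turaev and L. P. Shilnikov, Dokl. Math. \textbf{77}, 17 (2008).
\bibitem{CTZ2018} M. J. Capi\'nski, D. Turaev, and P. Zgliczy\'nski, Nonlinearity \textbf{31}, 5410 (2018); arXiv:1711.10404.
\bibitem{ABS1977} V. S. Afraimovich, V. V. Bykov, and L. P. Shilnikov, Dokl. Akad. Nauk SSSR \textbf{234}, 336 (1977).
\bibitem{Tucker2002} W. Tucker, Found. Comput. Math. \textbf{2}, 53 (2002).
\bibitem{OT2017} I. I. Ovsyannikov and D. V. Turaev, Nonlinearity \textbf{30}, 115 (2017); arXiv:1508.07565.
\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part II} (World Scientific, Singapore, 2001).
\bibitem{HI2011} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, London, 2011).
\bibitem{Henry1981} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
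\bibitem{Fenichel1979} N. Fenichel, J. Differ. Equations \textbf{31}, 53 (1979).
\bibitem{Wiggins1988} S. Wiggins, \emph{Global Bifurcations and Chaos: Analytical Methods} (Springer, New York, 1988), Chap.~4.
\end{thebibliography}

\end{document}
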